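\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\dav}{\mathsf d}
\newcommand{\E}{\mathsf E}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The Zhuang--Gao conjecture holds for every finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite group, with Gao constant $\E(G)$ and small Davenport constant $\dav(G)$. In 1996, Gao proved that $\E(G)=|G|+\dav(G)$ when $G$ is abelian, and in 2005, Zhuang and Gao conjectured that the hypothesis of commutativity can be dropped. We prove this conjecture for every finite group. More generally, for $N\geq|G|$ we determine the set of all $N$-term products of an arbitrary sequence of length at least $N+\dav(G)$. The proof is a single induction that applies to all groups. It uses neither the classification of finite simple groups nor computation.
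\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group. A sequence over $G$ is an unordered finite list of elements of $G$, with repetition allowed. It is \emph{product-one} if some ordering of its terms has product $1$. We write $\dav(G)$ for the greatest length of a sequence having no nonempty product-one subsequence, and $\E(G)$ for the least length that forces a product-one subsequence with exactly $|G|$ terms. Padding an extremal sequence for $\dav(G)$ with $|G|-1$ identities shows that $\E(G)\geq|G|+\dav(G)$.

For cyclic groups, equality is the theorem of Erd\H{o}s, Ginzburg and Ziv~\cite{EGZ} from 1961. In 1976, Olson~\cite{Olson76} extended their bound $2|G|-1$ to all finite groups. In 1996, Gao~\cite{Gao96} obtained equality for all abelian groups, although $\dav(G)$ is unknown for most of them. In 2005, Zhuang and Gao~\cite{ZG} stated the following.

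\begin{conjecture}\label{conj}
The identity $\E(G)=|G|+\dav(G)$ holds for all finite groups $G$.
\end{conjecture}

The conjecture has been approached one family at a time. Bass~\cite{Bass} settled dihedral groups, dicyclic groups and groups of order $pq$, and Han and Zhang~\cite{HZ} settled the groups $C_{mn}\rtimes C_m$. In 2026, Qu, Gao and Li treated groups with a cyclic subgroup of index $p$, where $p$ is the least prime dividing $|G|$, and Qu and Wang~\cite{QW} completed the groups of order $p^3$. See \cite{Qu,QW} for fuller accounts.

A second line of work bounds $\E(G)$ in terms of $|G|$. Gao and Li~\cite{GL} conjectured that $\E(G)\leq3|G|/2$ for non-cyclic $G$. Qu~\cite{Qu} recently proved this, using the classification of finite simple groups, and showed that $\E(G)\leq|G|+|G|/p-1$ if there is no cyclic subgroup of index $p$.

We prove Conjecture~\ref{conj} in full. For a multiple $N$ of $\exp(G)$, let $\mathsf s_N(G)$ be the least length that forces a product-one subsequence with exactly $N$ terms.

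\begin{theorem}\label{thm:main}
Every finite group $G$ satisfies
$$\E(G)=|G|+\dav(G).$$
More generally, $\mathsf s_N(G)=N+\dav(G)$ for every multiple $N\geq|G|$ of $\exp(G)$.
\end{theorem}

The second assertion answers the question of Qu, Wang and Li~\cite[Section~4]{QWL} whether this formula holds for all large multiples $N$ of $\exp(G)$.

Theorem~\ref{thm:main} comes from a description of $\Pi_N(S)$, the set of products of $N$ terms of $S$ in any order. For $a\in G$, an \emph{$a$-word over $S$} is a formal product of terms of $S$ different from $a$, each used at most once, and of any number of symbols $a$ and $a^{-1}$. Its \emph{degree} is the sum of the exponents of all its factors. Let $F_N(S,a)$ be the set of values of the $a$-words of degree $N$. This set contains $a^N$ and $\Pi_N(S)$.

\begin{theorem}\label{thm:structure}
Let $N\geq1$, let $S$ be a sequence over $G$ with $|S|\geq N+\dav(G)$, and let $a$ be a most frequent term of $S$. If $N\geq|G|$, or if $|\Pi_N(S)|\leq\min\{N,|G|-2\}$, then
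$$\Pi_N(S)=F_N(S,a).$$
\end{theorem}

Every upper bound for $\dav(G)$ now gives one for $\E(G)$. In particular, we recover the main bounds of~\cite{Qu}.

\begin{corollary}\label{cor}
Let $G$ be non-cyclic. Then $\E(G)\leq3|G|/2$. If $G$ has no cyclic subgroup whose index is the least prime divisor $p$ of $|G|$, then $\E(G)\leq|G|+|G|/p-1$. Moreover, $\E(A_4)=16$ and $\E(A_5)=68$.
\end{corollary}

\subsection*{Proof strategy}
We prove Theorem~\ref{thm:structure} by induction on the length of the sequence. Suppose that some $a$-word has its value outside $C=\Pi_N(S)$. Removing its first factor $g$ replaces $C$ by $g^{-1}C\cap Cg^{-1}$, and removing two factors $g,g'$ replaces $C$ by $(gg')^{-1}C\cap(g'g)^{-1}C$. These two operations are dual to the enlargements of product sets in \cite[Section~9]{Qu}. The induction has three further ingredients.
\begin{itemize}
\item \emph{Changing the distinguished term.} After a copy of $a$ is removed, another term $b$ may be the most frequent. Section~\ref{sec:change} shows that information about $b$-words can be transferred to $a$-words.
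\item \emph{The commuting case.} If neither operation makes $C$ smaller, then the factors commute modulo the stabilizer of $C$. Section~\ref{sec:commuting} handles this by a variant of Gao's argument~\cite{Gao96}.
\item \emph{The critical case.} Removing two factors may shrink $C$ by only one element. Then $C$ is a union of cosets with part of one coset deleted. Section~\ref{sec:induction} includes two such shapes in the induction hypothesis.
\end{itemize}
Section~\ref{sec:prelim} contains the preliminaries, and Section~\ref{sec:final} deduces the results stated above.

\section{Notation and preliminary results}\label{sec:prelim}

All groups are finite. For a sequence $S$, we write $v_g(S)$ for the multiplicity of $g$, $\mathsf h(S)$ for the largest multiplicity, and $S_X$ for the subsequence of terms in a set $X$. If $T$ is a subsequence, then $S-T$ is what remains after deleting it. We put $\Pi_0(S)=\{1\}$. A set $Y$ is \emph{left $L$-invariant} if $LY=Y$, and \emph{$L$-bi-invariant} if $LY=YL=Y$. An element $g$ \emph{normalizes} $Y$ if $gY=Yg$.

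We use three known addition theorems.

\begin{lemma}\label{lem:add}
Let $A$ and $B$ be nonempty subsets of a group $L$.
\begin{itemize}
\item[(i)] If some element has exactly one representation $xy$ with $x\in A$ and $y\in B$, then $|AB|\geq|A|+|B|-1$.
\item[(ii)] If $1\in B$ and $BA$ is not left $\langle B\rangle$-invariant, then $|BA|\geq|A|+|B|/2$.
\item[(iii)] If $X\subseteq L\setminus\{1\}$ generates $L$ and $A\neq L$, then some $x\in X$ satisfies
$$|Ax\setminus A|\geq\min\left\{\frac{\min\{|A|,|L\setminus A|\}+1}{2},\ \frac{|X\cup X^{-1}|+2}{4}\right\}.$$
\end{itemize}
\end{lemma}

Part (i) is due to Kemperman~\cite{Kem}. Part (ii) is Olson's theorem~\cite{Olson84}, applied in a right coset of $\langle B\rangle$ that $BA$ meets but does not contain. Part (iii) goes back to Olson~\cite{Olson75}; this form is \cite[Lemma~8.2(iii)]{Qu}.

\begin{lemma}\label{lem:dav}
Let $K\leq H$.
\begin{itemize}
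\item[(i)] We have $\dav(H)\leq|H|-1$, with equality for cyclic $H$. If $|H|\geq3$, then $\dav(H)\geq2$.
\item[(ii)] If $K\neq H$, then $\dav(H)\geq\dav(K)+1$.
\item[(iii)] If $\alpha\in H$ normalizes $K$, then $\dav(H)\geq\dav(K)+|K\langle\alpha\rangle:K|-1$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is elementary. For (ii) and (iii), extend an extremal sequence over $K$ by one element outside $K$, or by $|K\langle\alpha\rangle:K|-1$ copies of $\alpha$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $L\leq H$, and let $Y\subseteq H$ be left $L$-invariant. Suppose that $w_1\cdots w_k\in Y$, where $w_i\in H$, and that no product obtained by deleting one or more factors lies in $Y$. Then $|H\setminus Y|\geq k|L|$.
\end{lemma}
\begin{proof}
Put $Y_0=Y$ and $Y_i=Y_{i-1}\cup Y_{i-1}w_{k+1-i}^{-1}$. These sets are left $L$-invariant. The element $w_1\cdots w_{k-i}$ lies in $Y_i$. It is not in $Y_{i-1}$, since otherwise a subproduct omitting $w_{k+1-i}$ would lie in $Y$. Each of the $k$ steps therefore adds at least $|L|$ elements.
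\end{proof}

\section{Changing the distinguished term}\label{sec:change}

In this section, $H\leq G$ is normalized by $b$, the sequence $R$ has its terms in $Hb$, and $a\in Hb$ is different from $b$. Put
$$\alpha=ab^{-1}\qquad\text{and}\qquad h=v_a(R)+1.$$
The \emph{letters} of $g\in Hb$ are the conjugates of $gb^{-1}$ under $\langle b\rangle$. A \emph{string} over $R$ is a formal product of letters to which each term of $R$ other than $a$ contributes at most one letter, while $a$ contributes any number of letters, called \emph{$\alpha$-letters}. A string is \emph{legal} if it has fewer than $h$ $\alpha$-letters. Substrings are obtained by deleting letters. A string is \emph{minimal in $Y$} if its value lies in $Y$ and that of no proper substring does.

Move all powers of $b$ in a word to the right, and note that $\alpha^{-1}$ is a positive power of $\alpha$. This shows that $F_N(R,b)b^{-N}$ is the set of values of the legal strings, and that every element of $F_N(R,a)b^{-N}$ is the value of a string. The terms other than $a$ and $b$ that occur in a word are exactly those contributing letters to its string.

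\begin{proposition}\label{prop:change}
Suppose that $\mathsf h(R)\leq h$. Let $Y\subseteq H$ contain no legal string, and put $c=|H\setminus Y|$. Assume one of the following.
\begin{itemize}
\item[(a)] $|R|\geq c+\min\{c,\dav(H)\}$.
\item[(b)] The set $Y$ lies in a coset $Q$ of a proper normal subgroup $M$ of $H$ that is normalized by $b$. With $i=|Q\setminus Y|$, either $M$ is cyclic or $i\leq1$, and
$$|R|\geq c+i+1+\dav(H)-\dav(M).$$
\end{itemize}
Then $Y$ contains no string.
\end{proposition}

\begin{proof}
Take a counterexample with $|R|$ least. Then $Y\neq\varnothing$, and $1\notin Y$ because the empty string is legal. Hence $|R|>c$ under either hypothesis.

Suppose that $Y$ is enlarged properly by adjoining translates or $\langle b\rangle$-conjugates of $Y$ inside $H$. Then (a) or (b) still holds, even after one term is deleted from $R$. This is clear for (a), and for (b) if the new set stays in $Q$. If it leaves $Q$, then $c$ decreases by at least $|Y|=|M|-i>\dav(M)-i$, and (a) holds.

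The legal strings are closed under conjugation by $b$, so we may assume that $b$ normalizes $Y$. Then $b$ also normalizes
$$K=\{k\in H:kY=Yk=Y\}.$$
Let $e$ be the number of terms $g\neq a$ of $R$ with $x=gb^{-1}\notin K$. For such a term, one of $Y\cup x^{-1}Y$ and $Y\cup Yx^{-1}$ is larger than $Y$, and it contains no legal string over $R-g$. By minimality, it contains no string over $R-g$. Consequently:
\begin{equation}\label{eq:needs}
\text{every string in $Y$ uses all these $e$ terms and at least $h$ $\alpha$-letters.}
\end{equation}
The letters of the other terms $g\neq a$ lie in $K$; we call them \emph{$K$-letters}.

If $\alpha\in K$, then Lemma~\ref{lem:chain} gives $c\geq(h+e)|K|\geq h|K|+e\geq|R|$, which is false. Thus $\alpha\notin K$. Let $\mu\leq h$ be the least multiplicity in $R$ of an element of $Kb$. Then
\begin{equation}\label{eq:count}
|R|\leq h(|K|-1)+\mu+(h-1)+e=h|K|+e+\mu-1.
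\end{equation}
Put $K^*=\langle K,\alpha\rangle$, so that $|K^*|\geq2|K|$.

\step{Case 1.} The element $\alpha$ normalizes $K$.

The sets $Y_l=Y\cup\alpha^{-1}Y\cup\dots\cup\alpha^{-l}Y$ are left $K$-invariant. Let $j$ be least such that $Y_j$ is left $K^*$-invariant. The sets increase strictly up to $Y_j$, so $|Y_j\setminus Y|=j|K|+\delta$ with $\delta\geq0$. Moreover, $j\leq c$, and $j\leq|K^*:K|-1\leq\dav(H)-\dav(K)$ by Lemma~\ref{lem:dav}(iii).

A minimal string in $Y_j$ becomes a string in $Y$ when at most $j$ copies of $\alpha$ are prefixed. By \eqref{eq:needs}, it has at least $e+\max\{h-j,0\}$ letters. Lemma~\ref{lem:chain} yields
$$c\geq j|K|+\delta+2|K|\bigl(e+\max\{h-j,0\}\bigr)\geq h|K|+e+h-j+\delta.$$
Together with \eqref{eq:count}, this gives
\begin{equation}\label{eq:case1}
|R|<c+j-\delta,
\end{equation}
which contradicts (a).

Suppose that (b) holds. Then $K\leq M$. If $\alpha\in M$, then $j\leq i$, and \eqref{eq:case1} contradicts (b). If $\alpha\notin M$, then $\alpha^{-1}Y$ is disjoint from $Y$, so $\delta\geq|M|-i-|K|$. Now (b) and \eqref{eq:case1} give
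$$|M|-\dav(M)+1<|K|-\dav(K).$$
This is impossible if $K$ is cyclic or $K=M$. One of these holds: if $M$ is not cyclic, then $K=1$ when $i=1$, and $K=M$ when $i=0$.

\step{Case 2.} The element $\alpha$ does not normalize $K$.

Here $|K|\geq2$. Let $w$ be a minimal string in $Y$, with $t$ $K$-letters. By Lemma~\ref{lem:chain}, $c\geq(h+e+t)|K|$. Since $c<|R|$, inequality \eqref{eq:count} gives $t|K|<\mu-1$. Thus $r=\mu-t$ satisfies $r-1>(\mu-1)/2$.

Put $B=K\cup K\alpha^{-1}K$ and $Y_l=B^lY$. Let $j\leq r$ be least such that $Y_j$ is left $K^*$-invariant, and let $L=K^*$. If there is no such $j$, put $j=r$ and $L=K$. In either case, $Y_j$ is left $L$-invariant. We have $|B|\geq3|K|$, and all the sets $Y_l$ are left $K$-invariant. By Lemma~\ref{lem:add}(ii), each step before the $j$th adds at least $2|K|$ elements, while the $j$th adds at least $|K|$. Hence $|Y_j\setminus Y|\geq(2j-1)|K|$.

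Let $w'$ be a substring of $w$ that is minimal in $Y_j$. Since $Y_l=Y_{l-1}\cup K\alpha^{-1}Y_{l-1}$, we can move $w'$ into $Y$ by prefixing at most $j$ copies of $\alpha$ and at most $j$ elements of $K$. These elements are available as $K$-letters, because every element of $Kb$ occurs at least $\mu\geq t+j$ times in $R$. By \eqref{eq:needs}, $w'$ has at least $h-j+e$ letters. Therefore
$$c\geq(2j-1)|K|+(h-j+e)|L|\geq(h+e+r-1)|K|,$$
where we used $r\leq h$ and the fact that either $j=r$ or $|L|\geq2|K|$. As $(r-1)|K|\geq\mu-1$, inequality \eqref{eq:count} gives $c\geq|R|$, a contradiction.
\end{proof}

We also need a version for strings that are required to leave a given subgroup.

\begin{proposition}\label{prop:marked}
Let $M\leq H$ be normalized by $b$, let $a\in Mb$, and suppose that $\mathsf h(R_{Mb})\leq h$. Call a string \emph{marked} if it has a letter outside $M$. Let $Y\subseteq H$, and put $c=|H\setminus Y|$ and $s=|Y\cap M|$. Assume that
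\begin{itemize}
\item[(i)] $s\geq1$, and $Y$ is disjoint from some coset $Mu\subseteq H$;
\item[(ii)] $Y\setminus M$ is $M$-bi-invariant and is normalized by $b$;
\item[(iii)] $|R_{Mb}|>c-s$.
\end{itemize}
If $Y$ contains no legal marked string, then it contains no marked string.
\end{proposition}

\begin{proof}
Take a counterexample with $|R|$ least. Conditions (i)--(iii) persist when $Y\cap M$ is enlarged properly, even after a term of $R_{Mb}$ is deleted. We may therefore assume that $b$ normalizes $Y$. Let $K=\{k\in M:kY=Yk=Y\}$, and let $e$ count the terms $g\neq a$ of $R_{Mb}$ with $gb^{-1}\notin K$. The argument for \eqref{eq:needs} changes $Y$ only inside $M$ and takes marked strings to marked strings. It shows that every marked string in $Y$ uses all these $e$ terms and at least $h$ $\alpha$-letters.

\step{Claim.} Let $Y\subseteq Y'\subseteq Y\cup M$, where $Y'$ is left $L$-invariant for some $L\leq M$. Let $w$ be a marked string in $Y'$ with no proper marked substring in $Y'$. If $w$ has $k$ letters in $M$, then
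$$c-s\geq k|L|+2|Y'\setminus Y|.$$

\begin{proof}[Proof of the claim]
If $w$ had only one letter $x$ outside $M$, then its value would lie in $MxM$, and (ii) would give $x\in Y$. This is impossible, since $x$ is a legal marked string. So $w$ has at least two letters outside $M$. Fix one of them.

Start from $Y'$, and read $w$ from right to left. At the fixed letter $x$, replace the current set $A$ by $Ax^{-1}$. At every other letter $x$, replace it by $A\cup Ax^{-1}$. There are at least $k+1$ steps of the second kind. As in Lemma~\ref{lem:chain}, each adds at least $|L|$ elements.

Put $s'=|Y'\cap M|$. Each of our sets meets every coset $Mu$ in either no elements or at least $s'$ elements. If a step of the second kind increases the number of cosets met, then it adds at least $s'$ elements. If no step does so, then by (i) the final set misses a whole coset, which has at least $s'$ elements. In both cases, $|H\setminus Y'|\geq k|L|+s'$. Since $s'=s+|Y'\setminus Y|$, the claim follows.
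\end{proof}

Choose a marked string $w$ in $Y$ with no proper marked substring in $Y$, and let $t$ be the number of its $K$-letters. The claim gives $c-s\geq(h+e+t)|K|$. If $\alpha\in K$, then this is at least $|R_{Mb}|$, contrary to (iii). Thus $\alpha\notin K$. Define $\mu$ as before; then \eqref{eq:count} holds for $R_{Mb}$, and so $t|K|<\mu-1$. The number $r=\mu-t$ satisfies $r|K|\geq\mu$, because $t=0$ when $K=1$.

Define $B$, $Y_j$ and $L$ as in Case~2 above. Then $Y_j\subseteq Y\cup M$ and $|Y_j\setminus Y|\geq j|K|$. Choose a shortest marked substring of $w$ lying in $Y_j$. By the same prefixing argument, it has at least $h-j+e$ letters in $M$. The claim now gives
$$c-s\geq(h-j+e)|L|+2j|K|\geq(h+e+r)|K|\geq h|K|+e+\mu>|R_{Mb}|,$$
contrary to (iii).
\end{proof}

\section{The commuting case}\label{sec:commuting}

For a sequence $U$, let $p(U)$ denote the product of the elements $ga^{-1}$, over the terms $g$ of $U$, in some order. The order will not matter below.

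\begin{lemma}\label{lem:commuting}
Let $R$ be a sequence, let $N\geq1$, and put $h=v_a(R)$. Let $T$ be a subsequence with
$$v_a(T)=0,\qquad\mathsf h(T)\leq h,\qquad\text{and}\qquad|T|\geq N-h.$$
Suppose that $a$ and the terms of $T$ normalize a subgroup $Z$ and commute with one another modulo $Z$. Let $Y=YZ$ contain $p(T)$ and be disjoint from $\Pi_N(R)a^{-N}$.

Then $T$ has a nonempty subsequence $T_0$ with $p(T_0)\in Y$ and the following property. If a subgroup $L$ contains $ga^{-1}$ for all terms $g$ of $T_0$, and $x$ is any one of these elements, then
$$|L\setminus Y|\geq N+|(Y\cap L)x\setminus Y|>N.$$
\end{lemma}

\begin{proof}
Choose $T_0$ shortest subject to $|T_0|\geq N-h$ and $y=p(T_0)\in Y$. If $|T_0|\leq N$, then $T_0$ and $N-|T_0|$ copies of $a$ give an element of $\Pi_N(R)\cap yZa^N$, which is impossible. Hence $|T_0|>N$. By minimality, $p(T_0-V)\notin Y$ for every subsequence $V$ of $T_0$ with $1\leq|V|\leq h+1$.

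Let $U_0$ consist of one term $g$ with $ga^{-1}=x$. Divide the other terms of $T_0$ into $h$ possibly empty parts $U_1,\dots,U_h$, none with a repeated term. Put
$$X_i=\{1\}\cup\{ga^{-1}:g\in U_i\},\qquad A_{-1}=Y\cap L,\qquad\text{and}\qquad A_i=A_{i-1}X_i.$$
The only representation of $y$ in $A_{i-1}X_i$ is $y\cdot1$. Indeed, any other would give $y=y'p(V)$ with $y'\in Y$ and $1\leq|V|\leq h+1$, and then $p(T_0-V)\in y'Z\subseteq Y$. By Lemma~\ref{lem:add}(i), $|A_i|\geq|A_{i-1}|+|U_i|$.

The first step adds exactly $|(Y\cap L)x\setminus Y|\geq1$ elements. The others together add at least $|T_0|-1\geq N$. Since $A_h\subseteq L$, the lemma follows.
\end{proof}

\section{The main induction}\label{sec:induction}

A \emph{configuration} $(H,a,R,N,C)$ consists of a subgroup $H\leq G$, an element $a$ normalizing $H$, a sequence $R$ over $Ha$, an integer $0\leq N\leq|R|$, and a set $C$ with
$$\Pi_N(R)\subseteq C\subseteq Ha^N.$$
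Put $D=|R|-N$. A \emph{bad word} is an $a$-word of degree $N$ over $R$ whose value is not in $C$. By the \emph{terms} of a word, we mean its factors other than the symbols $a^{\pm1}$. We consider four types of configuration.

\begin{itemize}
\item[(I)] $|C|\leq\min\{N,D\}$.
\item[(II)] $D\geq\dav(H)$, and either $N\geq|H|$ or $|C|\leq\min\{N,|H|-2\}$.
\item[(III)] $D\geq\dav(H)$, and $Ha^N\setminus C$ lies in a coset $Q\subseteq Ha^N$ of a proper normal subgroup $M$ of $H$ that is normalized by $a$. With $I=C\cap Q$, either $M$ is cyclic or $|I|\leq1$, and
$$N\geq|C|+|I|+1-\dav(M).$$
\item[(IV)] $D\geq\dav(H)$, and there is a subgroup $M\leq H$, normalized by $a$, such that $|R_{Ma}|\geq N$ and no bad word has a term outside $Ma$. The set $I=C\cap Ma^N$ is not all of $Ma^N$. The set $C\setminus I$ is nonempty, $M$-bi-invariant and normalized by $a$. Finally,
$$N\geq|C|+|I|+1-|M|.$$
\end{itemize}

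Since $C\neq\varnothing$, every type has $N\geq1$. In the last two types, $|C|\geq|M|+|I|$, and $I\neq\varnothing$ in type (IV). Thus
\begin{equation}\label{eq:room}
N>2|I|\quad\text{and}\quad N\geq2\qquad\text{in types (III) and (IV).}
\end{equation}
A configuration is \emph{admissible} if it has one of these types and $a$ is a most frequent term of $R$, or of $R_{Ma}$ in type (IV).

\begin{theorem}\label{thm:induction}
An admissible configuration has no bad word.
\end{theorem}

\begin{proof}
Consider any counterexample with $|R|$ least, and put $h=v_a(R)$. Since there is a bad word, $|C|<|H|$. In types (I) and (II), we replace $C$ by $\Pi_N(R)$; this preserves the type, and $|C|\leq N$.

\step{Claim 1.} Let $R'$ be obtained from $R$ by deleting one or two terms, at most one of them equal to $a$. Suppose that $(H',a,R',N',C')$ has the following type: one of (I)--(III) if the original type is one of (I)--(III), and (IV) with the same $M$ if the original type is (IV). Then it has no bad word.

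\begin{proof}[Proof of Claim 1]
Let $b$ be a most frequent term of $R'$, or of $R'_{Ma}$ in type (IV). Then $v_b(R')\leq v_a(R')+1$. If $b=a$, then the minimality of $|R|$ applies directly. Assume that $b\neq a$.

In types (I)--(III), replacing $a$ by $b$ gives an admissible configuration, so $F_{N'}(R',b)\subseteq C'$. Apply Proposition~\ref{prop:change} to $Y=H'\setminus C'b^{-N'}$. Hypothesis (a) holds in types (I) and (II), and hypothesis (b) holds in type (III). We obtain $F_{N'}(R',a)\subseteq C'$.

In type (IV), put $I'=C'\cap Ma^{N'}$. Apply Proposition~\ref{prop:marked}, with the roles of $a$ and $b$ interchanged, to $Y=H'\setminus C'a^{-N'}$. Its condition (iii) holds because
$$c-s=|C'|+|I'|-|M|<N'\leq|R'_{Ma}|.$$
It shows that no $b$-word of degree $N'$ with a term outside $Ma=Mb$ has its value outside $C'$. So replacing $a$ by $b$ again gives an admissible configuration, and $F_{N'}(R',b)\subseteq C'$. Now apply Proposition~\ref{prop:change} to the group $M$, the sequence $R'_{Ma}$ and the set $M\setminus I'b^{-N'}$. Hypothesis (a) holds by \eqref{eq:room}. Hence no $a$-word with all its terms in $Ma$ is bad, and other bad words are excluded by the definition of the type.
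\end{proof}

\step{Claim 2.} The following assertions hold.
\begin{itemize}
\item[(i)] Suppose that a bad word begins with $g$, which is a term or the symbol $a$. Then $gC=Cg$. In type (II), moreover, $\Pi_{N-1}(R-g)=Cg^{-1}$.
\item[(ii)] Suppose that the type is not (I), that $N\geq2$, and that a bad word begins with $gg'$, where $g$ is a term and $g'$ is a term or the symbol $a$. Then either $gg'g^{-1}g'^{-1}C=C$, or the type is (II), $|C|=N$ and $|gg'g^{-1}g'^{-1}C\setminus C|=1$.
\end{itemize}

\begin{proof}[Proof of Claim 2]
Delete from $R$ the $\ell$ elements in question, where $\ell=1$ in (i) and $\ell=2$ in (ii), to obtain $R'$. Put $N'=N-\ell$, and let
$$C'=g^{-1}C\cap Cg^{-1}\qquad\text{or}\qquad C'=(gg')^{-1}C\cap(g'g)^{-1}C,$$
respectively. Then $\Pi_{N'}(R')\subseteq C'$, the value of $D$ is unchanged, and the rest of the word is bad for $(H,a,R',N',C')$. Suppose that $\lambda=|C|-|C'|$ is positive. We show that the new configuration has a type allowed in Claim~1, apart from the exception stated in (ii).

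Type (I) is preserved, since here $\ell=1$. In type (II), we have $|C'|\leq|H|-2$, and $|C'|\leq N'$ unless $\ell=2$, $\lambda=1$ and $|C|=N$.

In type (III), the complement of $C'$ is the union of two translates of $Q\setminus I$. If they lie in the same coset of $M$, then $|C|+|I|$ decreases by $2\lambda\geq\ell$, and the type is preserved. Otherwise they are disjoint, so
$$|C'|=|C|+|I|-|M|\leq N-1+\dav(M)-|M|\leq N-2.$$
Since also $|C'|\leq|H|-2$, the new type is (II).

In type (IV), the deleted elements lie in $Ma$. The part of $C'$ outside $Ma^{N'}$ is $a^{-\ell}(C\setminus I)$, so $|C|+|I|$ again decreases by $2\lambda$. Any bad word for the new configuration extends to a bad word for the old one by attaching the deleted elements. Hence the condition on terms outside $Ma$ is inherited, and the type is preserved.

Claim~1 therefore gives $\lambda=0$, apart from the stated exception. Finally, in type (II) with $\ell=1$, the same argument applies to the smaller set $\Pi_{N-1}(R-g)$ in place of $C'$. That set must have $|C|$ elements, so it equals $Cg^{-1}$.
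\end{proof}

Any bad word may be prefixed by $aa^{-1}$, so $a$ normalizes $C$. Moving a first factor that normalizes $C$ to the end of a bad word leaves it bad. Working along the word, we conclude from Claim~2(i) that \emph{every factor of a bad word normalizes $C$, and every cyclic rotation of a bad word is bad}.

Let $H_0\leq H$ be generated by the $\langle a\rangle$-conjugates of the elements $ga^{-1}$, for all terms $g$ of $R$.

\step{Claim 3.} The type is not (I). In type (II), we have $H_0=H$.

\begin{proof}[Proof of Claim 3]
Suppose that the type is (I), or that it is (II) with $H_0\neq H$. Choose a bad word with as few terms as possible.

If it has a term, rotate it into the form $gw$, with $g$ a term. Then $g^{-1}C\neq a^{-1}C$, since otherwise $aw$ would be a bad word with fewer terms. If it has no term, then $a^N\notin C$. In this case, $g^{-1}C\neq a^{-1}C$ for some term $g$ of $R$; otherwise $C$ would be left $H_0$-invariant, and so equal to $H_0a^N$. We then put $w=a^{N-1}$.

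Delete $g$ and one copy of $a$ from $R$ to obtain $R'$, and put $C'=g^{-1}C\cap a^{-1}C$. Then $w$ is a bad word for the configuration $(H_0,a,R',N-1,C')$. Here $D$ has decreased by one, and $|C'|<|C|<|H_0|$. If the old type is (I), then so is the new one. If the old type is (II) and $H_0\neq H$, then $D-1\geq\dav(H_0)$ by Lemma~\ref{lem:dav}(ii), so the new type is (II). Both contradict Claim~1.
\end{proof}

From now on $D\geq\dav(H)$. Also $N\geq2$, by \eqref{eq:room} and because a counterexample of type (II) with $N=1$ would have type (I).

Let $P$ be generated by $a$ and all terms of all bad words. Let $P_0$ be generated by the $\langle a\rangle$-conjugates of $ga^{-1}$, for these same terms $g$. Then $P=P_0\langle a\rangle$ normalizes $P_0$, $P_0a^N$ and $C$, and all bad words have their values in $P_0a^N$. An \emph{adjacent commutator} is an element $gg'g^{-1}g'^{-1}\in P_0$, where $g$ is a term of a bad word and the next factor $g'$ is a term or the symbol $a$. By rotation, Claim~2(ii) applies to every adjacent commutator.

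\step{Claim 4.} Let $Z\leq P_0$ be a normal subgroup of $P$ containing all adjacent commutators. Let $C\subseteq C^*\subseteq Ha^N$ with $C^*Z=C^*$, and suppose that some bad word has its value outside $C^*$. Then the terms of some such word form a sequence $T$ satisfying the hypotheses of Lemma~\ref{lem:commuting}, with $Y=H\setminus C^*a^{-N}$.

\begin{proof}[Proof of Claim 4]
Choose such a word with as many terms as possible. If it omitted more than $D\geq\dav(H)$ terms different from $a$, then some of them would satisfy $g_1a^{-1}\cdots g_ka^{-1}=1$ with $k\geq1$. Appending this expression would change neither the degree nor the value. Hence $|T|\geq N-h$. Admissibility gives $\mathsf h(T)\leq h$.

Inserting $aa^{-1}$ after a term shows that it commutes with $a$ modulo $Z$. Interchanging two adjacent factors therefore changes the value by an element of $Z$, and the value stays outside $C^*$. Any two terms can be made adjacent by such interchanges, so they commute modulo $Z$. The value of the word lies in $p(T)Za^N$, and so $p(T)\in Y$.
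\end{proof}

We now treat the remaining types in turn.

\step{Case 1.} The type is (III) or (IV).

By Claim~2(ii), the adjacent commutators lie in $Z=\{z\in P_0:Cz=C\}$. Apply Claim~4 with $C^*=C$, and let $T_0$ be given by Lemma~\ref{lem:commuting}.

Suppose that all terms of $T_0$ lie in $Ma$, as is automatic in type (IV). In type (III), the relation $p(T_0)\in Y\cap M$ shows that $Q=Ma^N$. In both types, taking $L=M$ gives $|I|>N$, contrary to \eqref{eq:room}.

Otherwise the type is (III), and we can take $L=H$ and $x\notin M$. Then $Yx$ is disjoint from $Y$, and we obtain $|C|\geq N+|M|-|I|$. This contradicts the inequality defining type (III).

\smallskip
Thus no counterexample with $|R|$ least has type (I), (III) or (IV).

\step{Case 2.} The type is (II).

We shall show that the configuration also has one of the excluded types. Put $C_0=C\cap P_0a^N$ and $Z=\{z\in P_0:C_0z=C_0\}$. The subgroup $Z$ is normal in $P$, and $C_0$ is $Z$-bi-invariant. If $Z$ contained all adjacent commutators, then Claim~4, with $C^*=C\cup(Ha^N\setminus P_0a^N)$, and Lemma~\ref{lem:commuting}, with $L=P_0$, would give $|C_0|>N$. This is false.

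Hence some adjacent commutator $z$ lies outside $Z$. By Claim~2(ii), $|C|=N$ and $|C_0z\setminus C_0|=1$. The set $C_0z\setminus C_0$ is left $Z$-invariant, so $Z=1$. It follows that every adjacent commutator other than $1$ belongs to
$$X=\{z\in P_0:|Cz\setminus C|=|C_0z\setminus C_0|=1\}.$$
This set is closed under inversion and under conjugation by $P$. Let $M=\langle X\rangle$, a normal subgroup of $P$.

\step{Claim 5.} There is a coset $Q\subseteq P_0a^N$ of $M$, meeting $C$ but not contained in it, such that $C^+=C\cup Q$ is $P_0$-bi-invariant and is normalized by $P$.

\begin{proof}[Proof of Claim 5]
For $z\in X$, let $Q_z\subseteq P_0a^N$ be the coset of $M$ containing the unique element of $Cz\setminus C$. Suppose that $Q_{z'}\neq Q_z$ for some $z'\in X$. Then $J=C\cap Q_z$ satisfies $Jz'=J$. As $z'$ normalizes both $C$ and $Q_z$, also $z'J=J$. So the one-element set $Jz\setminus J$ is invariant under left multiplication by $z'\neq1$, which is absurd.

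All the cosets $Q_z$ therefore equal one coset $Q$. This coset is normalized by $P$, and $(C\setminus Q)M=C\setminus Q$. Thus $C^+=CM$ is normalized by $P$ and is $M$-bi-invariant.

Next, $F_N(R,a)\subseteq C^+$. Otherwise, apply Claim~4 with the subgroup $M$ and $C^*=C^+$, and apply Lemma~\ref{lem:commuting} with $L=H$. The nonempty set $Yx\setminus Y$ is left $M$-invariant, so $|C^+|\geq N+|M|$. But $|C^+|<|C|+|M|=N+|M|$.

Finally, let $g$ be a term of a bad word. By Claim~2(i) and rotation,
$$Cg^{-1}a=\Pi_{N-1}(R-g)\,a\subseteq F_N(R,a)\subseteq C^+.$$
Since $g^{-1}a$ normalizes $M$, this gives $C^+g^{-1}a=C^+$. The $\langle a\rangle$-conjugates of these elements $g^{-1}a$ generate $P_0$, and $P$ normalizes $C^+$. Hence $C^+$ is $P_0$-bi-invariant.
\end{proof}

\step{Case 2.1.} Some term $f$ of $R$ lies outside $P_0a$.

We check the conditions of type (IV) for the subgroup $P_0$. The terms of bad words lie in $P_0a$. As in the proof of Claim~4, some bad word has at least $N-h$ terms, so $|R_{P_0a}|\geq N$. The set $C$ does not contain $P_0a^N$. The set
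$$C\setminus P_0a^N=C^+\setminus P_0a^N$$
is $P_0$-bi-invariant and normalized by $a$. It is nonempty, because it contains a product of $f$ and $N-1$ terms from $P_0a$. The required inequality follows from $N=|C|$. So the configuration has type (IV), a contradiction.

\step{Case 2.2.} All terms of $R$ lie in $P_0a$.

By Claim~3, $P_0=H$. Hence $C^+=Ha^N$, and $Ha^N\setminus C=Q\setminus I$, where $I=C\cap Q$. Since $N=|C|<|H|$, the definition of type (II) gives $|Q\setminus I|\geq2$.

If $|I|=1$, then $|M|\geq3$, and so $|I|<\dav(M)$.

Suppose that $|I|\geq2$. Every $z\in X$ satisfies $|Iz\setminus I|=1$. Lemma~\ref{lem:add}(iii), applied to a left translate of $I$ in $M$, gives $|X|\leq2$. If $M$ were not cyclic, then $X$ would consist of two involutions. They would commute, because $X$ is closed under conjugation, so $|M|=4$ and $|I|=2$. But an involution $z$ with $|Iz\setminus I|=1$ forces $|I|$ to be odd. Thus $M$ is cyclic, and again $|I|\leq|M|-2<\dav(M)$.

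If $M=H$, then $|C|=|I|<\dav(H)\leq D$, and the configuration has type (I). If $M\neq H$, then $N=|C|\geq|C|+|I|+1-\dav(M)$, and it has type (III). Both types have been excluded, so the proof is complete.
\end{proof}

\section{Proof of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The configuration $(G,a,S,N,\Pi_N(S))$ is admissible of type (II). By Theorem~\ref{thm:induction}, $F_N(S,a)\subseteq\Pi_N(S)$. The reverse inclusion holds by definition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N\geq|G|$ be a multiple of $\exp(G)$, let $|S|\geq N+\dav(G)$, and let $a$ be a most frequent term of $S$. By Theorem~\ref{thm:structure},
$$1=a^N\in F_N(S,a)=\Pi_N(S).$$
Hence $\mathsf s_N(G)\leq N+\dav(G)$. An extremal sequence for $\dav(G)$, together with $N-1$ identities, has no product-one subsequence of length $N$. This gives the reverse inequality. Taking $N=|G|$ proves Conjecture~\ref{conj}.
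\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Olson and White~\cite{OW} proved that $\dav(G)\leq|G|/2$ for non-cyclic $G$. Qu, Li and Teeuwsen proved that $\dav(G)\leq|G|/p-1$ if, in addition, there is no cyclic subgroup of index $p$; see \cite[Lemma~2.1]{Qu}. The values $\dav(A_4)=4$ and $\dav(A_5)=8$ are in~\cite{ACDS}. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACDS} R. Andr\'as, K. Cziszter, M. Domokos and I. Sz\"oll\H{o}si, \emph{The directed Cayley diameter and the Davenport constant}, arXiv:2401.04607.

\bibitem{Bass} J. Bass, \emph{Improving the Erd\H{o}s--Ginzburg--Ziv theorem for some non-abelian groups}, J. Number Theory \textbf{126} (2007), 217--236.

\bibitem{EGZ} P. Erd\H{o}s, A. Ginzburg and A. Ziv, \emph{Theorem in the additive number theory}, Bull. Res. Council Israel Sect. F \textbf{10} (1961), 41--43.

\bibitem{Gao96} W. Gao, \emph{A combinatorial problem on finite abelian groups}, J. Number Theory \textbf{58} (1996), 100--103.

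\bibitem{GL} W. Gao and Y. Li, \emph{The Erd\H{o}s--Ginzburg--Ziv theorem for finite solvable groups}, J. Pure Appl. Algebra \textbf{214} (2010), 898--909.

\bibitem{HZ} D. Han and H. Zhang, \emph{Erd\H{o}s--Ginzburg--Ziv theorem and Noether number for $C_m\ltimes_\varphi C_{mn}$}, J. Number Theory \textbf{198} (2019), 159--175.

\bibitem{Kem} J. H. B. Kemperman, \emph{On complexes in a semigroup}, Indag. Math. \textbf{18} (1956), 247--254.

\bibitem{Olson75} J. E. Olson, \emph{Sums of sets of group elements}, Acta Arith. \textbf{28} (1975), 147--156.

\bibitem{Olson76} J. E. Olson, \emph{On a combinatorial problem of Erd\H{o}s, Ginzburg, and Ziv}, J. Number Theory \textbf{8} (1976), 52--57.

\bibitem{Olson84} J. E. Olson, \emph{On the sum of two sets in a group}, J. Number Theory \textbf{18} (1984), 110--120.

\bibitem{OW} J. E. Olson and E. T. White, \emph{Sums from a sequence of group elements}, in: Number Theory and Algebra, Academic Press, 1977, 215--222.

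\bibitem{Qu} Y. Qu, \emph{The Erd\H{o}s--Ginzburg--Ziv theorem for finite groups}, arXiv:2610.26122.

\bibitem{QW} Y. Qu and G. Wang, \emph{The Gao-Zhuang conjecture for the Heisenberg group over $\mathbb F_p$}, arXiv:2608.23319.

\bibitem{QWL} Y. Qu, G. Wang and Y. Li, \emph{The equality between the Erd\H{o}s-Ginzburg-Ziv constant and the short product-one constant for finite nonabelian groups}, arXiv:2608.15568.

\bibitem{ZG} J. Zhuang and W. Gao, \emph{Erd\H{o}s--Ginzburg--Ziv theorem for dihedral groups of large prime index}, European J. Combin. \textbf{26} (2005), 1053--1059.

\end{thebibliography}

\end{document}
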